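# A maximum-principle proof that the Gigli–Mantegazza flow is tangent to the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gigli and Mantegazza pulled back the Wasserstein metric by the heat kernel of a closed Riemannian manifold. They proved that the resulting metrics $g_t$ are tangent to the Ricci flow at $t=0$, in an integrated and an almost-everywhere sense along geodesics. We give a short proof of the stronger uniform statement $g_t=g-2t\operatorname{Ric}+O(t^2)$, using Bochner's formula and the scalar maximum principle. The main point is that, for a solution $u$ of the heat equation, $|\nabla u|^2+2t\operatorname{Ric}(\nabla u,\nabla u)$ is a subsolution up to a factor $e^{O(t^2)}$.

## 1. The theorem

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary. All inner products, norms and derivatives refer to $g$. Let $\rho(t,x,y)>0$ be the heat kernel of $\partial_t-\Delta$, and put
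$$P_tf(x)=\int_M f(y)\,\rho(t,x,y)\,d\mathrm{vol}(y).$$

We recall the definition of the flow [GM, Definition 3.2]. For $t>0$, $x\in M$ and $v\in T_xM$, let $\varphi=\varphi_{t,x,v}$ be the solution with zero mean of
$$-\operatorname{div}_y\big(\rho(t,x,y)\nabla\varphi(y)\big)=\langle\nabla_x\rho(t,x,y),v\rangle. \tag{1}$$
The right side has integral zero in $y$. By standard elliptic theory, $\varphi$ therefore exists, is unique, is linear in $v$, and is smooth in all variables. Define
$$g_t(v,v)=P_t\big(|\nabla\varphi|^2\big)(x),\qquad g_0=g.$$
This is the pullback of the quadratic Wasserstein metric under $x\mapsto\rho(t,x,\cdot)\,\mathrm{vol}$. The proof does not use that interpretation, which we verify in the appendix for completeness.

**Theorem.** *There are $C,T>0$, depending only on $(M,g)$, such that*
$$\big|g_t(v,v)-g(v,v)+2t\operatorname{Ric}(v,v)\big|\le Ct^2|v|^2\qquad\text{for all } v\in TM,\ 0\le t\le T. \tag{2}$$
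*Consequently, for every $C^1$ curve $\gamma:[0,1]\to M$,*
$$\frac{d}{dt}\Big|_{t=0}g_t(\gamma_s',\gamma_s')=-2\operatorname{Ric}(\gamma_s',\gamma_s')\qquad\text{for every } s\in[0,1], \tag{3}$$
$$\frac{d}{dt}\Big|_{t=0}\int_0^1 g_t(\gamma_s',\gamma_s')\,ds=-2\int_0^1\operatorname{Ric}(\gamma_s',\gamma_s')\,ds. \tag{4}$$

The main theorem of Gigli and Mantegazza [GM, Theorems 1.1 and 4.6] consists of (4) for geodesics and (3) for geodesics and almost every $s$.

## 2. Previous proofs, and what is new

We know of three earlier proofs.

* **Gigli and Mantegazza [GM].** For the upper bound on $g_t$, they differentiate (1) in time, following Otto and Westdickenberg [OW]. They then pass to the limit by proving Wasserstein convergence of certain measures on $TM$. For the lower bound, they use Kantorovich duality, a Jacobi field computation of the Laplacian of a $c$-transform, and a subdivision of the geodesic.

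* **Sturm [S, §3].** He proves (3) at every point, also on weighted and noncompact manifolds. He estimates the Wasserstein distance between nearby heat kernels from both sides. One side uses the Hopf–Lax evolution of Kantorovich potentials and a Riccati comparison. The other uses convexity of the entropy along Wasserstein geodesics.

* **Gang [G].** He obtains the most precise result on closed manifolds: the coefficient of $t^2$, with a uniform $O(t^3)$ remainder. This implies (2). His proof approximates $\varphi$, using a differentiated heat kernel parametrix, parabolic rescaling, Gaussian and logarithmic gradient bounds, and a Poincaré inequality.

The statement of the Theorem is therefore known, and we do not reprove Sturm's extensions or Gang's second-order coefficient. **What is new is the proof, and specifically the gradient estimate (7) and its use.** That estimate takes one application of the maximum principle, and the sharp upper bound for $g_t$ follows from it by Cauchy–Schwarz. It holds for *all* smooth functions, so nothing needs to be known about the behaviour of $\varphi$ as $t\to0$. The resulting proof needs no optimal transport, Jacobi fields, heat kernel asymptotics or stochastic analysis.

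The other ingredients have precedents.

* The variational inequality in Step 3 appears in [GM, proof of Proposition 3.7], where it is used to show $g_t\to g$. Its Taylor expansion at a function that is linear in normal coordinates is the first-order part of a computation in [G]. Testing on a function with vanishing Hessian at a point is the classical way to recover Ricci curvature from the heat semigroup; see [RS].
* Estimate (7) is a variant of the Bakry–Émery gradient estimate [BE], proved by Bernstein's method. Kong and Zhu [KZ] use the usual estimate to get $g_t\le g$ when $\operatorname{Ric}\ge0$. The usual estimate sees only a lower bound for $\operatorname{Ric}$, whereas (7) sees the whole tensor.
* Matrix weights on gradients are used for other purposes in [ABJ] and [H].

## 3. Proof of the theorem

Write $\Box=\partial_t-\Delta$, where $\Delta=\operatorname{tr}\nabla^2$ also on tensors. Let $R$ be the symmetric endomorphism with $\langle Rv,w\rangle=\operatorname{Ric}(v,w)$. We use three textbook facts.

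* For smooth $f$, the function $P_tf$ is smooth on $[0,\infty)\times M$, and $\partial_tP_tf=\Delta P_tf=P_t\Delta f$.
* *Maximum principle.* If $F$ is smooth on $[0,T]\times M$ and $\Box F\le0$, then $F(t,\cdot)\le P_t(F(0,\cdot))$.
* *Bochner's formula.* We have $\Delta\nabla f=\nabla\Delta f+R\nabla f$, and hence
$$\Delta|\nabla f|^2=2\langle\nabla\Delta f,\nabla f\rangle+2|\nabla^2f|^2+2\operatorname{Ric}(\nabla f,\nabla f). \tag{5}$$

Multiplying (1) by $f$ and integrating by parts gives
$$P_t\big(\langle\nabla\varphi,\nabla f\rangle\big)(x)=\langle\nabla P_tf(x),v\rangle\qquad\text{for all } f\in C^\infty(M). \tag{6}$$

Fix $K>0$ such that $2|\operatorname{Ric}|+2|\nabla\operatorname{Ric}|+|\Delta\operatorname{Ric}|\le K$ on $M$, and set
$$T=\frac1{2K},\qquad A_t=I+2tR.$$
Then $A_t\ge\frac12I$ for $0\le t\le T$.

### Step 1. A gradient estimate

**Lemma.** *For all $f\in C^\infty(M)$ and $0\le t\le T$,*
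$$|\nabla P_tf|^2+2t\operatorname{Ric}(\nabla P_tf,\nabla P_tf)\le e^{2Kt^2}P_t\big(|\nabla f|^2\big). \tag{7}$$

*Proof.* Put $X=\nabla P_tf$. Bochner's formula gives $\Box X=-RX$. By the product rule, in an orthonormal frame,
$$\Box|X|^2=-2\operatorname{Ric}(X,X)-2|\nabla X|^2$$
and
$$\begin{aligned}
\Box\big(\operatorname{Ric}(X,X)\big)&=-2|RX|^2-(\Delta\operatorname{Ric})(X,X)-4\sum_i(\nabla_i\operatorname{Ric})(\nabla_iX,X)-2\sum_i\operatorname{Ric}(\nabla_iX,\nabla_iX)\\
&\le K\big(|X|^2+|\nabla X|^2\big).
\end{aligned}$$
Let $Q=|X|^2+2t\operatorname{Ric}(X,X)=\langle A_tX,X\rangle$, so that $Q\ge\frac12|X|^2$. In $\Box Q$, the derivative of the factor $2t$ cancels the term $-2\operatorname{Ric}(X,X)$. Thus
$$\Box Q=-2|\nabla X|^2+2t\,\Box\big(\operatorname{Ric}(X,X)\big)\le-2(1-Kt)|\nabla X|^2+2Kt|X|^2\le4Kt\,Q.$$
Hence $\Box(e^{-2Kt^2}Q)\le0$. Since $Q=|\nabla f|^2$ at $t=0$, the maximum principle gives (7). ∎

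By homogeneity, it suffices to prove (2) for $|v|=1$ and $0<t\le T$. The constants in $O(t^2)$ below depend only on $(M,g)$.

### Step 2. The upper bound

Put $p=\nabla P_t\varphi(x)$. Taking $f=\varphi$ in (6) and in (7) gives
$$\langle p,v\rangle=g_t(v,v),\qquad \langle A_tp,p\rangle\le e^{2Kt^2}g_t(v,v).$$
By Cauchy–Schwarz, $\langle p,v\rangle^2\le\langle A_tp,p\rangle\langle A_t^{-1}v,v\rangle$. Since $A_t^{-1}=I-2tR+4t^2R^2A_t^{-1}$, we obtain
$$g_t(v,v)\le e^{2Kt^2}\langle A_t^{-1}v,v\rangle=1-2t\operatorname{Ric}(v,v)+O(t^2). \tag{8}$$

### Step 3. The lower bound

For any smooth $f$, expanding $P_t(|\nabla\varphi-\nabla f|^2)(x)\ge0$ and using (6) gives
$$g_t(v,v)\ge J(t):=2\langle\nabla P_tf(x),v\rangle-P_t\big(|\nabla f|^2\big)(x).$$

Fix $r>0$ smaller than the injectivity radius, and a smooth cutoff $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,r)$. Choose
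$$f(\exp_xw)=\chi(|w|)\,\langle v,w\rangle\quad\text{for } |w|<r,\qquad f=0\ \text{ elsewhere}.$$
Near $x$, this function is linear along every geodesic through $x$. So $\nabla f(x)=v$ and $\nabla^2f(x)=0$. By (5),
$$J(0)=1,\qquad J'(0)=\big(2\langle\nabla\Delta f,\nabla f\rangle-\Delta|\nabla f|^2\big)(x)=-2\operatorname{Ric}(v,v).$$

Moreover,
$$J''(t)=2\langle\nabla P_t\Delta^2f(x),v\rangle-P_t\big(\Delta^2|\nabla f|^2\big)(x).$$
On $[0,T]$, both terms are bounded by a constant times $\|f\|_{C^5}$. For the first, apply (7) to $\Delta^2f$ and use $A_t\ge\frac12I$. For the second, use that $P_t$ does not increase the supremum norm. The norm $\|f\|_{C^5}$ is bounded independently of $(x,v)$, because $f$ depends smoothly on $(x,v)$ in the compact unit tangent bundle. Taylor's formula now gives
$$g_t(v,v)\ge1-2t\operatorname{Ric}(v,v)-O(t^2). \tag{9}$$

### Conclusion

Inequalities (8) and (9) prove (2). For a $C^1$ curve $\gamma$, (2) shows that
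$$\frac{g_t(\gamma_s',\gamma_s')-g(\gamma_s',\gamma_s')}{t}\longrightarrow-2\operatorname{Ric}(\gamma_s',\gamma_s')\qquad\text{as } t\downarrow0,$$
uniformly in $s$. This gives (3), and integrating in $s$ gives (4). ∎

## Appendix. The Wasserstein interpretation

The introduction of [GM] describes $g_t$ as the tensor inducing the length distance on the set of measures $\mu_x=\rho(t,x,\cdot)\,\mathrm{vol}$, with lengths measured in $W_2$. The agreement with the definition in Section 1 is known [GM, Proposition 3.5] and is not used above. We include the standard direct argument, so that the Theorem is proved here under either definition.

Fix $t>0$. Constants may now depend on $t$.

First, $g_t$ is positive definite. If $g_t(v,v)=0$, then $\nabla\varphi=0$, and (6) gives $df(v)=0$ for every eigenfunction $f$ of $\Delta$. The eigenfunctions span a dense subspace of $C^1(M)$, so $v=0$. Likewise, $\mu_x=\mu_y$ forces $f(x)=f(y)$ for all eigenfunctions, so $x=y$.

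Let $|v|=1$ and $\gamma_s=\exp_x(sv)$, and put $a=g_t(v,v)^{1/2}$ and $W=W_2(\mu_x,\mu_{\gamma_s})$. We claim that
$$W=sa+O(s^2)\qquad\text{as } s\downarrow0,\ \text{uniformly in }(x,v). \tag{10}$$

Equation (1) is the continuity equation for $s\mapsto\mu_{\gamma_s}$ with the smooth velocity field $V_s=\nabla\varphi_{t,\gamma_s,\gamma_s'}$. The flow $\Phi_s$ of this field therefore carries $\mu_x$ to $\mu_{\gamma_s}$. Since $d(y,\Phi_s(y))\le s|V_0(y)|+O(s^2)$ and $\|V_0\|_{L^2(\mu_x)}=a$, we get $W\le sa+O(s^2)$.

Conversely, take $\varphi=\varphi_{t,x,v}$ and integrate
$$\varphi(z)-\varphi(y)\le|\nabla\varphi(y)|\,d(y,z)+O\big(d(y,z)^2\big)$$
against an optimal plan from $\mu_x$ to $\mu_{\gamma_s}$. By (6), the left side gives $P_t\varphi(\gamma_s)-P_t\varphi(x)=sa^2+O(s^2)$. By Cauchy–Schwarz, the right side gives at most $aW+O(W^2)$. Since $W=O(s)$, and $a$ is bounded away from zero by compactness, (10) follows.

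By (10), the ratio $W_2(\mu_x,\mu_y)/d_{g_t}(x,y)$ tends to $1$ uniformly as $d(x,y)\to0$. The two distances therefore assign the same length to every curve, so the induced length distance is $d_{g_t}$. ∎
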